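# A direct proof of Pisier's theorem on complemented von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pisier proved that a von Neumann algebra $M$ which is complemented in $B(H)$ is injective, provided that it contains a contractively complemented copy of $M\bar\otimes M$. We give a shorter proof, in which a projection of norm one is written down from a single Hahn–Banach extension. Trace duality and projective tensor norms are not needed. Independently of this, we give an elementary proof of the other theorem of the same paper, that the reflexive complemented subspaces of a $C^*$-algebra are isomorphic to Hilbert spaces.

## 1.

For a nonzero von Neumann algebra $M\subset B(H)$, let $\lambda(M)$ be the infimum of the norms of the bounded linear projections from $B(H)$ onto $M$. We call $M$ *complemented* if such a projection exists. The infimum is then attained: take the pointwise weak\* limit of a minimizing sequence along a free ultrafilter.

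We write $M_*$ for the predual of $M$. If $N\subset B(K)$ is another von Neumann algebra, $M\bar\otimes N\subset B(H\otimes K)$ denotes the von Neumann tensor product. Besides the Hahn–Banach theorem, we use two standard facts.

*Slice maps* (see [T], IV.5). Each $\varphi\in M_*$ determines an operator $\varphi\otimes\mathrm{id}:M\bar\otimes N\to N$, the adjoint of $\psi\mapsto\varphi\otimes\psi$. It depends linearly on $\varphi$, has norm at most $\|\varphi\|$, and sends $x\otimes y$ to $\varphi(x)y$.

*Extension* [A]. A $*$-homomorphism from a $C^*$-subalgebra of $B(K)$ into $B(H)$ extends to a linear contraction from $B(K)$ into $B(H)$.

The next statement is a form of Proposition 2 of [P2]. Our contribution is its proof.

**Proposition:** *Let $M\subset B(H)$ and $N\subset B(K)$ be nonzero von Neumann algebras, with $N$ complemented. If $R$ is a bounded projection from $B(H\otimes K)$ onto $M\bar\otimes N$, then there is a projection $Q$ from $B(H)$ onto $M$ with*
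$$\|Q\|\le \|R\|/\lambda(N).$$

*Proof:* Let $\mathcal L$ be the space of bounded operators from $B(K)$ into $N$. Consider the subspace of those $T\in\mathcal L$ whose restriction to $N$ is a scalar multiple $c(T)$ of the identity. If $c(T)\neq0$, then $T/c(T)$ is a projection onto $N$. Hence $|c(T)|\le\|T\|/\lambda(N)$ on this subspace. By the Hahn–Banach theorem, $c$ extends to a linear form $F$ on $\mathcal L$ with $\|F\|\le1/\lambda(N)$.

For $x\in B(H)$ and $\varphi\in M_*$, define $T_{x,\varphi}\in\mathcal L$ by
$$T_{x,\varphi}(y)=(\varphi\otimes\mathrm{id})\big(R(x\otimes y)\big),\qquad y\in B(K).$$
This operator depends bilinearly on $(x,\varphi)$, and its norm is at most $\|R\|\,\|x\|\,\|\varphi\|$. Since $M=(M_*)^*$, the formula
$$\varphi(Qx)=F(T_{x,\varphi})$$
defines an operator $Q:B(H)\to M$ with $\|Q\|\le\|R\|/\lambda(N)$.

Let $x\in M$. For $y\in N$, the projection $R$ fixes $x\otimes y$, so $T_{x,\varphi}(y)=\varphi(x)y$. Thus $F(T_{x,\varphi})=\varphi(x)$ for every $\varphi$, which means that $Qx=x$. ∎

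Taking $N=M$ gives the main theorem of [P2], in the stronger of the two forms stated there.

**Theorem 1:** *Let $M\subset B(H)$ be a complemented von Neumann algebra. Suppose that there are an injective $*$-homomorphism $\theta:M\bar\otimes M\to M$ and a contractive projection $E$ from $M$ onto the range of $\theta$. (This holds in particular if $M\cong M\bar\otimes M$.) Then there is a contractive projection from $B(H)$ onto $M$.*

*Proof:* We may assume $M\neq\{0\}$. Let $P:B(H)\to M$ be a projection of norm $\lambda(M)$, and extend $\theta$ to a contraction $\Theta:B(H\otimes H)\to B(H)$. Since $\theta$ is isometric, $R=\theta^{-1}EP\,\Theta$ is a projection onto $M\bar\otimes M$ of norm at most $\lambda(M)$. The Proposition gives a projection onto $M$ of norm at most $\lambda(M)/\lambda(M)=1$. ∎

By Tomiyama's theorem [To], this projection is a conditional expectation, so $M$ is injective.

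In the Proposition, the assumption that $N$ is complemented is automatic, because $T_{1,\varphi}$ is a projection onto $N$ for any normal state $\varphi$. We therefore recover the full inequality
$$\lambda(M\bar\otimes N)\ge\lambda(M)\lambda(N).$$

This inequality, and the idea of deducing Theorem 1 from it, are due to Pisier. His proof starts from a trace duality criterion, itself a consequence of the Hahn–Banach theorem, which expresses a projection constant through traces and projective norms of finite tensors. He applies the criterion to each factor to obtain two almost extremal tensors. He then transports their product to the larger algebra, checks its trace and its projective norm, and applies the criterion a third time. Above, the criterion and the tensors have disappeared. The bound on $c$ is just the definition of $\lambda(N)$, and no dual description of $\lambda(M)$ or $\lambda(M\bar\otimes N)$ is required. We have not found this argument in the literature.

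Later results of the same kind, for instance when $M\cong M_n(M)$ for some $n\ge2$, first produce a completely bounded projection (see [HP], [CW]). They reach further classes of algebras. To conclude injectivity, however, they need the much harder theorem of [CS] and [P3] that a completely bounded projection from $B(H)$ onto $M$ can be replaced by a contractive one.

## 2.

We turn to the second result of [P2]. Nothing in this part is needed for Theorem 1.

**Theorem 2:** *If $S$ is a reflexive subspace of a $C^*$-algebra $A$ and there is a bounded projection $P$ from $A$ onto $S$, then $S$ is isomorphic to a Hilbert space.*

The proof in [P2] combines a theorem of Jarchow [J] with a factorization theorem from [P1]. We use only the lemma below. Its statement is a known form of the weak compactness criteria of Akemann [Ak] and Jarchow [J], and related applications appear in Section 4 of [OS]. We prove it directly, by a gliding hump argument of a familiar type.

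Let $A$ act on $H$ in its universal representation, so that every element of $A^*$ has the form $a\mapsto\langle a\xi,\eta\rangle$ with $\xi,\eta\in H$. We need the following case of the Orlicz–Pettis theorem ([D], Chapter IV): if $S$ is reflexive and $\sum_m|\varphi(z_m)|<\infty$ for every $\varphi\in S^*$, then $\|z_m\|\to0$.

**Lemma:** *Let $T$ be a bounded operator from $A$ into a reflexive space $S$, and let $\varepsilon>0$. There is a finite set $\Omega\subset H$ such that $\|Ta\|<\varepsilon$ whenever $a\in A$, $0\le a\le1$ and $\|a\xi\|\le1$ for all $\xi\in\Omega$.*

*Proof:* Suppose not. Since $\Omega$ may be multiplied by any constant, there are positive contractions $a\in A$ with $\|Ta\|\ge\varepsilon$ which are arbitrarily small on any given finite set of vectors. So we can choose inductively positive contractions $a_n\in A$, norm one forms $\varphi_n\in S^*$ and vectors $\xi_n,\eta_n\in H$ $(n\geq1)$ such that
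$$\varphi_n(Ta_n)\ge\varepsilon,\qquad \varphi_n(Ta)=\langle a\xi_n,\eta_n\rangle\quad(a\in A),$$
$$\|a_n\xi_m\|\,\|\eta_m\|+\|\xi_m\|\,\|a_n\eta_m\|\le2^{-n}\varepsilon\quad(m<n).$$

Put $b_n=(1-a_n)^{1/2}\in A+\mathbb C1$. Since $0\le1-\sqrt{1-t}\le t$ on $[0,1]$, we have $\|\zeta-b_n\zeta\|\le\|a_n\zeta\|$ for all $\zeta\in H$. Hence, for every contraction $y$ and all $m<n$,
$$|\langle yb_n\xi_m,b_n\eta_m\rangle-\langle y\xi_m,\eta_m\rangle|\le2^{-n}\varepsilon.\tag{1}$$

Define positive contractions in $A$ by $y_{n,n}=a_n$ and $y_{m,n}=b_n\,y_{m,n-1}\,b_n$ for $m<n$. By induction on $n$,
$$\sum_{m\le n}y_{m,n}\le b_n^2+a_n=1.\tag{2}$$
By (1), for all $n\geq m$,
$$|\varphi_m(Ty_{m,n})|\ge\varepsilon-\sum_{k>m}2^{-k}\varepsilon\ge\varepsilon/2.$$

Let $z_m\in S$ be the weak limit of $Ty_{m,n}$ as $n\to\infty$ along a fixed free ultrafilter. Then $\|z_m\|\ge\varepsilon/2$ for all $m$. On the other hand, let $\varphi\in S^*$ and write $\varphi(Ta)=\langle a\xi,\eta\rangle$. By (2) and the Cauchy–Schwarz inequality,
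$$\sum_{m\le n}|\varphi(Ty_{m,n})|\le\sum_{m\le n}\|y_{m,n}^{1/2}\xi\|\,\|y_{m,n}^{1/2}\eta\|\le\|\xi\|\,\|\eta\|.$$
Passing to the limit gives $\sum_m|\varphi(z_m)|<\infty$. Hence $\|z_m\|\to0$, a contradiction. ∎

*Proof of Theorem 2:* Take $\Omega$ from the Lemma, with $T=P$ and $\varepsilon=1/4$. The formula
$$|x|_\Omega^2=\sum_{\xi\in\Omega}\langle(x^*x+xx^*)\xi,\xi\rangle$$
defines a continuous Hilbertian seminorm on $A$.

Let $x\in S$ have norm one. Write $x=h+ik$ with $h,k$ self-adjoint. Since $Px=x$, one of the four positive contractions $h_+,h_-,k_+,k_-$, say $a$, satisfies $\|Pa\|\ge1/4$. By the Lemma, $\|a\xi\|>1$ for some $\xi\in\Omega$. As
$$a^2\le h^2+k^2=\tfrac12(x^*x+xx^*),$$
we get $|x|_\Omega^2>2$. Thus $|\cdot|_\Omega$ is equivalent to the norm on $S$. ∎

**Remark:** This proof of Theorem 2 is qualitative. It does not give the additional estimate in [P2] relating $\|P\|$, the cotype constants of $S$ and the distance from $S$ to a Hilbert space.

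## References

[Ak] Akemann, C.A.: The dual space of an operator algebra. Trans. Amer. Math. Soc. 126 (1967) 286–302.

[A] Arveson, W.B.: Subalgebras of $C^*$-algebras. Acta Math. 123 (1969) 141–224.

[CS] Christensen, E., Sinclair, A.M.: On von Neumann algebras which are complemented subspaces of $B(H)$. J. Funct. Anal. 122 (1994) 91–102.

[CW] Christensen, E., Wang, L.: On a von Neumann algebra which is a complemented subspace. arXiv:1312.0450.

[D] Diestel, J.: Sequences and Series in Banach Spaces. Springer (1984).

[HP] Haagerup, U., Pisier, G.: Bounded linear operators between $C^*$-algebras. Duke Math. J. 71 (1993) 889–925.

[J] Jarchow, H.: On weakly compact operators on $C^*$-algebras. Math. Ann. 273 (1986) 341–343.

[OS] Oikhberg, T., Spinu, E.: Ideals of operators on $C^*$-algebras and their preduals. arXiv:1309.5435.

[P1] Pisier, G.: Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations. Math. Ann. 276 (1986) 105–136.

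[P2] Pisier, G.: Remarks on complemented subspaces of von Neumann algebras. Proc. Roy. Soc. Edinburgh Sect. A 121 (1992) 1–4.

[P3] Pisier, G.: The operator Hilbert space $OH$, complex interpolation and tensor norms. Mem. Amer. Math. Soc. 122 (1996), no. 585.

[T] Takesaki, M.: Theory of Operator Algebras I. Springer (1979).

[To] Tomiyama, J.: On the projection of norm one in $W^*$-algebras. Proc. Japan Acad. 33 (1957) 608–612.
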